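\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\OOO}{\mathcal O^\circ}
\newcommand{\X}{\mathscr X}
\newcommand{\tube}[1]{{\mathopen]#1\mathclose[}}
\newcommand{\ban}{\partial^{\mathrm{an}}T}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\forg}{for}
\DeclareMathOperator{\Sp}{sp}

\newtheoremstyle{res}{}{}{\itshape}{}{\bfseries}{.}{5pt}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{rmk}{}{}{\normalfont}{}{\bfseries}{.}{5pt}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{pnt}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})}
\theoremstyle{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
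\newtheorem{cor}[thm]{Corollary}
\theoremstyle{rmk}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{pnt}
\newtheorem{point}[thm]{}

\title[Normalized spaces and essential valuations]{Normalized Berkovich spaces and essential valuations: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fantini's characterization of the log essential and of the essential valuations of a surface in terms of its normalized Berkovich space, over an algebraically closed field $k$ of any characteristic. The proof compares ordinary resolutions by blowing down $(-1)$-curves, and needs neither the theory of formal models of analytic curves nor algebraic spaces. We also give a short proof of the underlying structure theorem: the normalized space of any special formal $k$-scheme is $G$-locally a strictly analytic space over $k((t))$.
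\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a trivially valued field $k$, and let $Z$ be a closed subscheme. The semivaluations on $X$ that are centered in $Z$ but not supported on $Z$ form a Berkovich space, which was studied by Thuillier \cite{Thu07} and by Ben-Bassat and Temkin \cite{BT13}. Fantini \cite{Fan14,Fan18} introduced its quotient $T_{X,Z}$ by rescaling, a non-archimedean counterpart of the link of $Z$ in $X$. He proved that this \emph{normalized space}, and more generally the normalized space of any special formal $k$-scheme, is $G$-locally an analytic space over $k((t))$ \cite[4.9, 4.10]{Fan18}.

When $X$ is a surface, $k$ is algebraically closed and $Z$ contains the singular locus, one can therefore look for discs and annuli in $T_{X,Z}$. The result in which \cite{Fan18} culminates says that they detect the divisors that no resolution can avoid. A divisorial valuation is \emph{log essential}, that is, it appears on every log resolution, if and only if it has no neighborhood which is a disc or a standard annulus, has divisorial boundary, and avoids the divisors of the normalized blowup of $Z$ \cite[10.4]{Fan18}. At a normal point, it is \emph{essential} in the sense of Nash \cite{Nas95} if and only if it has no open neighborhood with finite divisorial boundary whose ring of functions bounded by one is $k[[u,w]]$ \cite[10.8]{Fan18}. The purpose of this paper is to give a simpler proof of this two-part characterization, including the structure theorem on which it rests.

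The original proof deletes, from a log resolution, all the divisors lying in the given neighborhood. To show that what remains is a surface, it establishes a correspondence between vertex sets and formal modifications, based on Ducros's work on analytic curves \cite{Duc}. The formal modification is then algebraized, by means of an analogue of Raynaud's theorem and Grothendieck's existence theorem. Its local rings are studied through theorems of Bosch and de Jong and the deformation theory of the node. For essential valuations, Artin's contractibility criterion \cite{Art70} is used, together with the fact that smooth separated algebraic spaces of dimension two are schemes. Later work, such as \cite{FT18,FFR20}, builds on these results, and we know of no other proof.

We keep the idea of deleting divisors, but we delete them one at a time. The neighborhood is the tube of a connected curve $E$ on a resolution, and a Laurent expansion shows that its bounded functions are the formal functions along $E$. If these form a regular ring, then $E$ contains a $(-1)$-curve. Blowing this curve down does not change the tube, so we can continue until $E$ is a point. Each step produces an ordinary resolution, so there is nothing to algebraize, and one argument covers both kinds of valuations. The theorem on vertex sets and the analogue of Raynaud's theorem \cite[7.18, 6.4]{Fan18} are thus bypassed; we do not reprove them.

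For the structure theorem the new observation is the following. An inequality $|f|\leq c|g|$ with $c\neq1$ and $g\neq 0$ is an equality at no more than one point of a rescaling orbit. By moving along the orbit, one can remove all such inequalities from the description of an invariant analytic domain.

No result of \cite{Fan18} is used. Beyond the foundations of Berkovich's theory, including the Gerritzen--Grauert theorem, we rely on resolution of surfaces (as does \cite{Fan18}), the theorem on formal functions, Zariski's factorization theorem and Castelnuovo's criterion. Arguments adapted from elsewhere are credited where they occur.

Section~\ref{s:prelim} fixes the definitions, and Section~\ref{s:structure} proves the structure theorem. In Section~\ref{s:tubes} we compute the functions on the tubes of a resolution. The two characterizations are Theorems~\ref{thm:log} and~\ref{thm:ess} in Section~\ref{s:main}.

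\section{Special formal schemes and normalized spaces}\label{s:prelim}

This section collects the definitions that we need. For analytic spaces we refer to \cite{Ber90,Ber93,Ber96}. Throughout, $k$ is a trivially valued field, $r\in(0,1)$ is fixed, and $K$ denotes $k((t))$ with $|t|=r$.

\begin{point}
A \emph{special formal $k$-scheme} $\X$ is a separated noetherian formal scheme which is locally of the form $\Spf A$, with
\[
A=k[\xi_1,\dots,\xi_n][[\eta_1,\dots,\eta_m]]/\mathfrak a .
\]
For $\X=\Spf A$, the $k$-analytic space $\X^\beth$ is the closed subspace defined by $\mathfrak a$ in the polydisc $\{|\xi_i|\leq1,\ |\eta_j|<1\}$. Its points are multiplicative seminorms on $A$, with the topology of pointwise convergence. Removing the common zeros of the $\eta_j$ gives the space $\X^*$. These constructions glue, an open formal subscheme giving an analytic domain which is a closed subset. The group $\R_{>0}$ acts on $\X^*$ by $x\mapsto x^\lambda$, where $|f(x^\lambda)|=|f(x)|^\lambda$ for $f\in A$.
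\end{point}

\begin{point}
A family of subsets of $U$ is a \emph{$G$-cover} if every point of $U$ has a neighborhood in $U$ which is a finite union of members containing that point. A (strictly) analytic domain is a subset that is $G$-covered by (strictly) affinoid domains. We write $\OOO\subset\OO$ for the sheaf of analytic functions bounded by $1$.

The \emph{normalized space} of $\X$ is the topological quotient $\pi\colon\X^*\to T_\X=\X^*/\R_{>0}$, with the sheaves $\pi_*\OO$ and $\pi_*\OOO$. Its analytic domains and $G$-covers are those whose preimages are analytic domains and $G$-covers. A strictly $K$-analytic space $M$ gives an object $\forg(M)$ of the same kind: we retain its topology, the $G$-topology of its strictly analytic domains (see Remark~\ref{rem:strict}), and the sheaves of $k$-algebras $\OOO\subset\OO$. An \emph{isomorphism} of such objects identifies all these data.
\end{point}

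\begin{point}\label{GG}
A \emph{rational domain} of an affinoid space $Q=\mathcal M(\mathcal A)$ is defined by finitely many inequalities $|f_i|\leq c_i|g|$, where $c_i>0$ and the functions $f_i,g\in\mathcal A$ have no common zero. Its algebra is $\mathcal A\{c_i^{-1}S_i\}/(gS_i-f_i)$, and $g$ does not vanish on it. Small perturbations of $f_i$ and $g$ do not change the domain, so they may be chosen in any dense subring of $\mathcal A$.

The Gerritzen--Grauert theorem says that every affinoid domain of $Q$ is a finite union of rational domains; see \cite{Duc03,Tem05} for an arbitrary ground field. If $Q$ and the domain are strictly $K$-affinoid, one can take all $c_i=1$ \cite[7.3.5]{BGR84}.
\end{point}

\section{Invariant domains and local analytic structure}\label{s:structure}

In this section we prove the structure theorem, over any field $k$ and in any dimension.

\begin{point}
Let $\X$ be a special formal $k$-scheme with a morphism to $\Spf k[[t]]$, that is, a special formal $k[[t]]$-scheme. Put $P=\X^*\setminus V(t)$. For $U\subset P$ and an interval $I=[\alpha,\beta]\subset(0,1)$ containing $r$, write
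\[
U_I=U\cap\{|t|\in I\},\qquad U_r=U\cap\{|t|=r\},\qquad \Lambda_I=k\{\beta^{-1}t,\alpha t^{-1}\}.
\]
Since $\Lambda_{[r,r]}=K$, the analytic domain $P_r$ is defined by the equations of $\X$ in polydiscs over $K$. In other words it is the $K$-analytic generic fiber $\X_t^\beth$ of $\X$. The map $(x,\lambda)\mapsto x^\lambda$ is a homeomorphism
\begin{equation}\label{product}
P_r\times\R_{>0}\longrightarrow P,
\end{equation}
because $\lambda$ is recovered as $\log|t|/\log r$.
\end{point}

\begin{thm}\label{thm:structure}
The map $\pi$ induces an isomorphism $\forg(\X_t^\beth)\cong T_\X\setminus V(t)$.
\end{thm}

The statement can be checked on a finite affine cover of $\X$. So we assume that $\X=\Spf A$ with $A=k[\xi][[t,\eta]]/\mathfrak a$, and we prepare the proof with two lemmas.

\begin{point}
For $N\geq1$ let $W_N\subset P$ be defined by $|\eta_j^N|\leq|t|$ for all $j$. We call a set \emph{basic} if it is cut out in some $W_N$ by finitely many pairs of inequalities
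\[
|f_i|\leq|g_i|,\quad |t^N|\leq|g_i|\qquad(f_i,g_i\in A).
\]
Basic sets are closed in $P$ and invariant under $\R_{>0}$. Since $N$ can be increased at the cost of adding inequalities, they are stable under finite intersections.

Every invariant neighborhood of a point contains a basic neighborhood. Indeed, the interiors of the $W_N$ exhaust $P$, and the topology of $P_r$ is generated by the conditions $|f^p|<|t^q|$ and $|t^q|<|f^p|$, with $f\in A$ and $p,q\geq1$.
\end{point}

The first lemma uses that convergence over $k$ is insensitive to the radii, a fact also exploited in \cite{BT13} and \cite[4.4]{Fan18}.

\begin{lem}\label{lem:functions}
Let $V$ be basic. Then $V$ is an analytic domain of $P$, the slice $V_r$ is strictly $K$-affinoid, and restriction gives bijections $\OO(V)\to\OO(V_r)$ and $\OOO(V)\to\OOO(V_r)$.
\end{lem}

\begin{proof}
The space $(W_N)_I$ is a closed analytic subspace of the rational domain $\{|\eta_j^N|\leq|t|\}$ of $\mathcal M(\Lambda_I\{\xi,\eta\})$. We get $V_I$ from it by taking further rational domains with constants $1$. So $V_I$ is affinoid, and for some finite set of variables $S$ and some ideal $\mathfrak b$,
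\[
\OO(V_I)=\Lambda_I\{S\}/\mathfrak b,\qquad \OO(V_r)=K\{S\}/\mathfrak bK\{S\}.
\]
A monomial $at^iS^\nu$ with $a\in k^\times$ has norm $\max(\alpha^i,\beta^i)$, which tends to $0$ exactly when $i\to+\infty$. Hence $\Lambda_I\{S\}=k[S]((t))=K\{S\}$ as rings, and $\OO(V_I)\to\OO(V_r)$ is bijective. The $V_I$ form a $G$-cover of $V$, so $\OO(V)=\varprojlim_I\OO(V_I)=\OO(V_r)$.

The identity $|\varphi(x^\lambda)|=|\varphi(x)|^\lambda$ holds when $\varphi$ is a fraction of elements of $A$. By density of such fractions in each $\OO(V_I)$, it holds for all $\varphi\in\OO(V)$. This gives the assertion on $\OOO$.
\end{proof}

\begin{lem}\label{lem:domains}
For an invariant subset $U$ of $P$, the following are equivalent:
\begin{enumerate}
\item $U$ is $G$-covered by basic sets;
\item $U_r$ is a strictly $K$-analytic domain of $P_r$;
\item $U$ is an analytic domain of $P$.
\end{enumerate}
\end{lem}

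\begin{proof}
By Lemma~\ref{lem:functions}, (i) implies (ii) and (iii). For the converses, it is enough to show that each $x\in U_r$ has a neighborhood in $U$ which is a finite union of basic sets. Choose $N$ and $I$ so that $Q=(W_N)_I$ is a neighborhood of $x$ in $P$. The image of $A[1/t]$ is dense in $\OO(Q)$ and in $\OO(Q_r)$. After clearing denominators, rational domains of $Q$ and $Q_r$ can therefore be defined by elements of $A$.

Assume (ii). By (\ref{GG}), some neighborhood of $x$ in $U_r$ is a finite union of rational domains $\{|f_i|\leq|g|\}$ of $Q_r$. On each of them $|g|$ is bounded below by a power of $|t|$, by compactness. So each is the slice of a basic set, and we conclude by \eqref{product}.

Assume (iii). By (\ref{GG}), on an open neighborhood $\Omega$ of $x$ the set $U$ is a finite union of sets defined by finitely many inequalities
\[
|f|\leq c|g|,\qquad f,g\in A,\quad c>0,\quad g(x)\neq0.
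\]
Equality holds at $x^\lambda$ when $|(f/g)(x)|^\lambda=c$, and if $c\neq1$ this happens for at most one $\lambda$. Choose $x^\lambda\in\Omega$ avoiding these finitely many values. Near $x^\lambda$, each inequality with $c\neq1$ is either always true or always false. So $U$ agrees near $x^\lambda$ with a finite union $U'$ of sets defined only by inequalities with $c=1$. Both $U$ and $U'$ are invariant, hence they agree on an invariant neighborhood of $x$. Inside it, choose a basic neighborhood $V$ of $x$ on which every $|g|$ is at least a power of $|t|$. Then $U\cap V=U'\cap V$ is a finite union of basic sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By \eqref{product}, $\pi$ is a homeomorphism from $P_r$ to $T_\X\setminus V(t)$. It matches the domains of the two sides by Lemma~\ref{lem:domains}, and it matches their $G$-covers by \eqref{product}. The restriction morphisms $\pi_*\OO_P\to\OO_{P_r}$ and $\pi_*\OOO_P\to\OOO_{P_r}$ are bijective on basic sets by Lemma~\ref{lem:functions}. Basic sets are stable under intersection and $G$-cover every domain, so these morphisms of sheaves are isomorphisms.
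\end{proof}

\begin{cor}
For every special formal $k$-scheme $\X$, the space $T_\X$ is $G$-locally isomorphic to $\forg(M)$ with $M$ a strictly $K$-analytic space.
\end{cor}

\begin{proof}
We may assume that $\X=\Spf k[\xi][[\eta]]/\mathfrak a$. The open sets $T_\X\setminus V(\eta_j)$ cover $T_\X$, and the theorem applies to each of them with $t\mapsto\eta_j$.
\end{proof}

\begin{rem}\label{rem:strict}
The statement \cite[4.9]{Fan18} has to be read, as we do, with strictly analytic domains on the $K$-analytic side. The disc $\{|w|\leq r^{\sqrt2}\}$ is not a strictly analytic domain of the open unit disc, since it is compact and the maximum of $|w|$ on it is not in $r^{\mathbb Q}$. By Lemma~\ref{lem:domains}, its image in the normalized space is not an analytic domain. The choice has no effect on open sets or on their rings of functions.
\end{rem}

\section{Resolutions of surfaces and tubes}\label{s:tubes}

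We now turn to surfaces, and take $k$ algebraically closed for the rest of the paper. The main result of this section is Proposition~\ref{prop:tubes}, which computes the bounded functions on a tube.

\begin{point}\label{setting}
Let $X$ be a surface, that is, an integral separated $k$-scheme of finite type and dimension $2$. Let $Z\subsetneq X$ be a nonempty closed subscheme whose support contains the singular locus. We write $T=T_{X,Z}$ for the normalized space of the formal completion $\widehat{X/Z}$.

A \emph{modification} is a normal surface $Y$ with a proper morphism to $X$ that is an isomorphism over $X\setminus Z$. Let $D_Y$ be the reduced preimage of $Z$. We call $Y$ a \emph{resolution} if it is regular. It is a \emph{log resolution} if in addition $Y\times_XZ$ is a Cartier divisor and $D_Y$ has normal crossings, meaning that it has equation $u$ or $uw$ in suitable formal coordinates at each of its closed points.

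The order of vanishing along an irreducible curve $C\subset D_Y$ defines a point $v_C$ of $T$. Such points are called \emph{divisorial}, and $\Div(Y)$ is the finite set of those coming from $Y$. The \emph{analytic boundary} of $T$ is $\ban=\Div(\widetilde X)$, where $\widetilde X$ is the normalized blowup of $Z$. A log resolution $Y$ factors through $\widetilde X$, so $\ban\subset\Div(Y)$. By resolution of surfaces \cite{Lip78} and embedded resolution of curves, every finite set of divisorial points lies in $\Div(Y)$ for some log resolution $Y$.
\end{point}

\begin{point}\label{centers}
Let $Y$ be a resolution. The valuative criterion of properness gives $T=T_{Y,D_Y}$ \cite[1.11]{Thu07}. Taking centers, we obtain a map $\Sp_Y\colon T\to D_Y$ under which the preimage of a closed set is open. The only point centered at the generic point of a curve $C$ is $v_C$, because the local ring there is a discrete valuation ring. The \emph{tube} of a closed subset $E\subset D_Y$ is the open set $\tube E=\Sp_Y^{-1}(E)$.

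For $E$ locally closed in $D_Y$, the points of $Y^{\mathrm{an}}$ centered in $E$ form the analytic domain $(\widehat{Y/E})^\beth$ \cite[1.3]{Ber96}. Thus $\Sp_Y^{-1}(E)$ is obtained from $T_{\widehat{Y/E}}$ by removing the points supported on $D_Y$. In particular, if $D_Y$ has equation $t$ at a closed point $y$ and $R=\widehat\OO_{Y,y}$, Theorem~\ref{thm:structure} gives
\begin{equation}\label{fiber}
\tube y=T_{\Spf R}\setminus V(t)\cong\forg\big((\Spf R)_t^\beth\big).
\end{equation}
\end{point}

\begin{point}\label{discs}
An open subset of $T$ is a \emph{disc} if it is isomorphic to $\forg(\{|w|<1\})$, and a \emph{standard annulus} if it is isomorphic to $\forg(\{r<|w|<1\})$, where $w$ is the coordinate of the affine line over $K$. These two $K$-analytic spaces are the generic fibers of $\Spf k[[u,w]]$ for $t=u$ and for $t=uw$. So by \eqref{fiber}, $\tube y$ is a disc or a standard annulus whenever $D_Y$ has normal crossings at $y$. For the same reason, every disc or standard annulus is isomorphic to the tube of the origin for the pair $(\mathbb A^2_k,V(u))$ or $(\mathbb A^2_k,V(uw))$.
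\end{point}

\begin{point}\label{formalfunctions}
We use the theorem on formal functions in the following form \cite[4.1.5]{EGA}. If $g\colon Y'\to Y$ is a proper morphism of noetherian schemes with $g_*\OO_{Y'}=\OO_Y$, and $E\subset Y$ is closed with preimage $E'$, then $\OO(\widehat{Y/E})=\OO(\widehat{Y'/E'})$.
\end{point}

The next proposition is a case of general results of Bosch \cite{Bos77}, de Jong \cite[7.4.1]{dJ95} and Martin \cite{Mar17}, where the link with connectedness also appears. On a regular surface it has a direct proof.

\begin{prop}\label{prop:tubes}
Let $Y$ be a resolution and let $E\subset D_Y$ be closed. The natural map $\OO(\widehat{Y/E})\to\OOO(\tube E)$ is an isomorphism.
\end{prop}

\begin{proof}
By (\ref{formalfunctions}), neither side changes if we blow up a closed point of $D_Y$ and replace $E$ by its preimage. So we may assume that $D_Y$ is a curve with normal crossings and that $E$ is a union of its components. Both sides can be computed on a finite affine cover of $Y$. It therefore suffices to treat an affine open $\Spec B$ on which the reduced curve $E$ has an equation $t$.

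Let $A$ be the $t$-adic completion of $B$, and let $M$ be the $K$-affinoid space $\mathcal M(A[1/t])$. By (\ref{centers}) and Theorem~\ref{thm:structure}, $\Sp_Y^{-1}(E\cap\Spec B)$ is the open set $M'\subset M$ obtained by removing the points supported on the components of $D_Y$ not in $E$. We must show that $\OOO(M')=A$.

A removed point is centered at one of the finitely many points $y$ where $E$ meets another component, say with equation $w$. The points of $M$ centered at $y$ form the open disc $(\Spf k[[t,w]])_t^\beth$, and only its origin is removed. On the punctured disc, an element of $\OOO(M')$ is a Laurent series $\sum a_iw^i$ with $|a_i|\rho^i\leq1$ for all $\rho\in(0,1)$. Letting $\rho\to0$ gives $a_i=0$ for $i<0$, and we have $|a_0|\leq1$. Hence $\OOO(M')=\OOO(M)$.

Finally, an element of $A[1/t]$ not in $A$ has the form $a/t^n$ with $n>0$ and $a\in A\setminus tA$. Since $A/tA$ is reduced, $a$ is nonzero at the generic point of some component $C$ of $E$. Then $|a/t^n|>1$ at $v_C$. So $\OOO(M)=A$.
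\end{proof}

For $U$ open in $T$ we write $\partial U=\overline U\setminus U$. Connected sets are nonempty by convention.

\begin{cor}\label{cor:tubes}
Let $Y$ be a resolution.
\begin{enumerate}
\item A tube $\tube E$ is connected if and only if $E$ is connected.
\item For every closed point $y\in D_Y$ we have $\partial\tube y\subset\Div(Y)$.
\item Every connected open set $U$ with $\partial U\subset\Div(Y)$ is the tube of a closed point or of a connected curve in $D_Y$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), compare idempotents in Proposition~\ref{prop:tubes}. For (ii), note that $T\setminus\Div(Y)$ is the disjoint union of the open sets $\tube y$.

For (iii), let $E$ be the union of the curves $C\subset D_Y$ with $v_C\in U$. The tube of such a curve is connected, meets $U$ and misses $\partial U$, so it lies in $U$. Likewise each $\tube y$ lies in $U$ or is disjoint from it. Thus $U$ is the disjoint union of $\tube E$ and of some open sets $\tube y$ with $y\notin E$. Being connected, it equals one of these sets, and (i) applies.
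\end{proof}

We end the section with two properties of discs and annuli. In the first, as in \cite[8.2, 9.5]{Fan18}, the divisor is recovered from the functions without zeros.

\begin{lem}\label{lem:nc}
Let $Y$ be a resolution and let $y$ be a non-isolated closed point of $D_Y$. If $\tube y$ is a disc or a standard annulus, then $D_Y$ has normal crossings at $y$.
\end{lem}

\begin{proof}
The ring $R=\widehat\OO_{Y,y}=\OOO(\tube y)$ is factorial. Let $t\in R$ be an equation of $D_Y$; it is square-free. We claim that a prime element $h\in R$ is invertible in $\OO(\tube y)$ if and only if it divides $t$. Indeed, $t$ is invertible by \eqref{fiber}. If $h\nmid t$, the discrete valuation of the normalization of $R/(h)$ gives a point of $\tube y$ at which $h$ vanishes.

So the pair of rings $\OOO(\tube y)\subset\OO(\tube y)$ determines $t$ up to a unit of $R$. The same holds for the two model tubes of (\ref{discs}). An isomorphism with one of them therefore gives an isomorphism $R\cong k[[u,w]]$ taking $t$ to a unit times $u$ or $uw$.
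\end{proof}

\begin{lem}\label{lem:finite}
If $U\subset T$ is a disc or a standard annulus, then $\partial U$ contains only finitely many divisorial points.
\end{lem}

\begin{proof}
Let $Y$ be any log resolution. Cover $Y$ by finitely many affine opens on which $D_Y$ is principal. By Theorem~\ref{thm:structure}, their preimages in $T$ are closed sets homeomorphic to affinoid spaces. Hence the diagonal of $T$ is closed, and $T$ is Hausdorff.

The finite set $U\cap\Div(Y)$ lies in a closed subdisc or subannulus $Q$ of $U$, whose complement in $U$ consists of one or two open annuli. These are connected and miss $\Div(Y)$. So $U\setminus Q\subset\tube{y_1}\cup\tube{y_2}$ for some closed points $y_1,y_2$. Let $C\subset D_Y$ be a curve with $v_C\in\partial U$. As $Q$ is compact, $\tube C\setminus Q$ is a neighborhood of $v_C$, so it meets $U$. This forces $C$ to pass through $y_1$ or $y_2$. Thus $\partial U\cap\Div(Y)$ has at most four elements, whatever $Y$ is. By (\ref{setting}), $\partial U$ contains at most four divisorial points.
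\end{proof}

\section{Blowing down and essential valuations}\label{s:main}

In this section we state the two characterizations and deduce both from a single proposition about blowing down.

\begin{point}
A divisorial point of $T$ is \emph{log essential} if it lies in $\Div(Y)$ for every log resolution $Y$, and \emph{essential} if it does so for every resolution $Y$. Following \cite[10.3, 10.7]{Fan18}, we call an open set $U\subset T$
\begin{itemize}
\item \emph{simple} if it is a disc or a standard annulus, $U\cap\ban=\emptyset$, and all points of $\partial U$ are divisorial;
\item \emph{elementary} if $\OOO(U)\cong k[[u,w]]$ and $\partial U$ is a finite set of divisorial points.
\end{itemize}
Simple sets are elementary, by (\ref{discs}), Proposition~\ref{prop:tubes} and Lemma~\ref{lem:finite}.
\end{point}

\begin{thm}\label{thm:log}
Let $(X,Z)$ be as in (\ref{setting}). A divisorial point $v$ of $T_{X,Z}$ is log essential if and only if no simple open set contains it.
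\end{thm}

\begin{thm}\label{thm:ess}
Let $x$ be a closed point of a normal surface $X$. A divisorial point $v$ of $T_{X,x}$ is essential if and only if no elementary open set contains it.
\end{thm}

The second statement only concerns a neighborhood of $x$. We discard the other singular points of $X$, so that $(X,x)$ is a pair as in (\ref{setting}). Both theorems will follow from the next result.

\begin{prop}\label{prop:blowdown}
Let $X'$ be a modification and let $Y$ be a resolution that factors through $X'$. Let $U$ be an elementary open set with $\partial U\subset\Div(Y)$ and $U\cap\Div(X')=\emptyset$. Then $Y\to X'$ factors through a resolution $Y'$ having a closed point $y\in D_{Y'}$ such that $U=\tube y$ and $Y\to Y'$ is an isomorphism over $Y'\setminus\{y\}$.
\end{prop}

\begin{point}\label{classical}
The proof uses two classical theorems. A \emph{$(-1)$-curve} is a copy of $\mathbb P^1_k$ with normal bundle $\OO(-1)$.
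\begin{enumerate}
\item \emph{Factorization.} A proper birational morphism between integral regular noetherian schemes of dimension $2$ is a composition of blowups of closed points; see \cite{Sha66} or \cite[Tag 0C5R]{Sta}.
\item \emph{Castelnuovo's criterion.} A $(-1)$-curve on a regular surface $Y$ is the exceptional curve of the blowup $Y\to Y_1$ of a closed point on a regular surface. This is \cite[V.5.7]{Har77}, applied to a smooth projective compactification of $Y$.
\end{enumerate}
Step 2 below adapts the contraction of components of a curve over a henselian base \cite[\S6.7]{BLR90}. The cohomological argument in it goes back to Zariski \cite{Zar62}.
\end{point}

\begin{proof}[Proof of Proposition~\ref{prop:blowdown}]
The set $U$ is connected because $\OOO(U)$ is a domain. By Corollary~\ref{cor:tubes} we have $U=\tube E$, where $E$ is a point or a connected curve. In the first case we take $Y'=Y$. In the second, every component of $E$ is contracted in $X'$, since $U\cap\Div(X')=\emptyset$. So $E$ lies in the fiber $F$ of $Y$ over a closed point $x'\in X'$.

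\smallskip
\emph{Step 1: It is enough to find a $(-1)$-curve in $E$.}
Blow it down by Castelnuovo's criterion. The morphism $Y\to X'$ is constant on this curve, so it factors through the resulting surface $Y_1$, which is again a resolution. The image $E_1$ of $E$ has preimage $E$, so $\tube{E_1}=U$. It is a point or a connected curve with fewer components. Steps 2 and 3 use only that $E$ is a connected curve over $x'$ with tube $U$. We can therefore repeat until we reach a point.

\smallskip
\emph{Step 2: Contracting $E$ over a complete local ring.}
Put $A=\widehat\OO_{X',x'}$ and $Y_A=Y\times_{X'}\Spec A$. This scheme is proper over $A$, with closed fiber $F$, and $F$ has the same infinitesimal neighborhoods in $Y_A$ as in $Y$. As $X'$ is normal, $F$ is connected and $Y_A\to\Spec A$ is an isomorphism outside $F$. In particular $Y_A$ is regular and integral, of dimension $2$.

On each component $F_i$ of $F$ not in $E$, choose a closed point $p_i$ lying on no other component, and a prime divisor $C_i\neq F_i$ of $Y_A$ through $p_i$. Then $C_i$ is proper and quasi-finite over $A$, hence finite. A domain that is finite over a complete local ring is local, so $C_i\cap F=\{p_i\}$. The divisor $C=\sum C_i$, possibly zero, is therefore affine and semilocal. It misses $E$ and meets every other component of $F$.

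Since $C$ is affine, for $n\geq1$ we have exact sequences
\[
H^0(\OO(nC))\to H^0(\OO(nC)|_C)\to H^1(\OO((n-1)C))\to H^1(\OO(nC))\to0.
\]
The surjections on the right form a chain of quotients of the noetherian $A$-module $H^1(Y_A,\OO)$, so they are bijective for large $n$. For such $n$ the first arrow is onto, and a generator of $\OO(nC)|_C$ lifts to $Y_A$. This lift and the canonical section of $\OO(nC)$ have no common zero. They define an $A$-morphism $Y_A\to\mathbb P^1_A$ under which $\OO(1)$ pulls back to $\OO(nC)$. Let
\[
Y_A\xrightarrow{\ g\ }W\longrightarrow\mathbb P^1_A
\]
be its Stein factorization. Then $g$ is birational, because $Y_A\to\Spec A$ is. It contracts a component of $F$ exactly when $\OO(nC)$ has degree zero on it, that is, when the component lies in $E$. The fibers of $g$ are connected, so $E=g^{-1}(z)$ for a closed point $z\in W$.

\smallskip
\emph{Step 3: Finding the $(-1)$-curve.}
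By (\ref{formalfunctions}) and Proposition~\ref{prop:tubes},
\[
\widehat\OO_{W,z}=\OO(\widehat{Y/E})=\OOO(U)\cong k[[u,w]].
\]
So $\OO_{W,z}$ is regular of dimension $2$. By the factorization theorem, the base change of $g$ to $\Spec\OO_{W,z}$ is a composition of blowups of closed points, and there is at least one blowup because $E$ is a curve. The last exceptional curve is a $(-1)$-curve contained in $E$, and its normal bundle is the same in $Y$ as in $Y_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Suppose that $v\notin\Div(Y)$ for some log resolution $Y$. Then $y=\Sp_Y(v)$ is a closed point. Its tube contains $v$ and is a disc or a standard annulus by (\ref{discs}). It misses $\Div(Y)\supset\ban$, and it has divisorial boundary by Corollary~\ref{cor:tubes}(ii). So it is simple.

Conversely, let $U$ be a simple open set containing $v$. It is elementary, so we can choose a log resolution $Y$ with $\partial U\subset\Div(Y)$. Proposition~\ref{prop:blowdown}, with $X'=\widetilde X$, gives a resolution $Y'$ and a point $y$ with $U=\tube y$. The subscheme $Y'\times_XZ$ is a Cartier divisor, because $Y'$ factors through $\widetilde X$. Its support has normal crossings away from $y$, where $Y'$ agrees with $Y$, and at $y$ by Lemma~\ref{lem:nc}. Thus $Y'$ is a log resolution on which $v$ is centered at a closed point.
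\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
If $v$ is centered at a closed point $y$ of a resolution, then $\tube y$ is elementary by Proposition~\ref{prop:tubes} and Corollary~\ref{cor:tubes}(ii). Conversely, let $U$ be an elementary open set containing $v$, and choose a resolution $Y$ with $\partial U\subset\Div(Y)$. Here $X$ is itself a modification, with $\Div(X)=\emptyset$. Proposition~\ref{prop:blowdown}, with $X'=X$, gives a resolution on which $v$ is centered at a closed point.
\end{proof}

\begin{rem}
The last proof applies to any pair as in (\ref{setting}) if we take for $X'$ the normalization $X^\nu$ of $X$, through which every resolution factors. It shows that a divisorial point is essential if and only if it lies in no elementary open set disjoint from $\Div(X^\nu)$.
\end{rem}

\end{document}
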